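\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\tM}{\tilde{\mathcal M}}
\newcommand{\Z}{\mathcal Z}
\newcommand{\tZ}{\tilde{\mathcal Z}}
\newcommand{\G}{\mathcal G}
\newcommand{\Hy}{\mathcal H}
\newcommand{\Pa}{\mathcal P}
\newcommand{\Gd}{\mathcal G^{\mathrm d}}
\newcommand{\Gg}{\mathcal G^{\mathrm g}}
\newcommand{\Up}{U_{\parallel}}
\newcommand{\y}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\Hp}{\mathrm H_p}
\newcommand{\one}{\mathbf 1}
\newcommand{\dup}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
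\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Superposition at a boundary]{Measures and rough vector fields at a boundary: superposition principle and flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semiclassical measures of waves in a bounded domain satisfy a transport equation with a boundary term. For a $C^1$ metric and a $C^2$ boundary, Burq, Dehman, and Le Rousseau showed that the support of a nonnegative solution is a union of maximal generalized bicharacteristics. They asked whether the solution itself is a superposition of measures carried by such curves. We prove that it is. The same curves represent the boundary measure, and the representation characterizes solutions. It persists for a $C^1$ boundary, a continuous metric, and a bounded Borel force, if the curves are understood in an integral sense.

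It follows that solutions are transported whenever the curves are unique. For a Lipschitz metric with gradient of bounded variation, we construct a reflected flow that transports all solutions with locally bounded density. For metrics of class $C^1\cap W^{2,q}$ in dimension $d\geq2$, we prove that the curves are unique through almost every point if $d=2$ or $q>d-1$, and we give a counterexample in all other cases.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Consider a vector field $X$, with one coordinate playing the role of time, and a nonnegative measure $\mu$ such that
\begin{equation}\label{eq:free}
 {}^tX\mu=0 .
\end{equation}
If $X$ is Lipschitz, this means that its flow preserves $\mu$. If $X$ is merely continuous there may be no flow. Invariance is then replaced by the \emph{superposition principle} of L.~Ambrosio \cite{A,AC}: $\mu$ is an integral of measures, each carried by one integral curve of $X$.

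High-frequency waves lead to \eqref{eq:free} with $X=\Hp$, the Hamiltonian vector field of the wave symbol $p$. In a domain with a boundary a second nonnegative measure $\nu$ appears, as found by P.~G\'erard and \'E.~Leichtnam \cite{GL}, and the equation becomes
\begin{equation}\label{eq:GL}
 {}^t\Hp\,\mu=f\mu-\int\frac{\delta_{\y^+}-\delta_{\y^-}}{\dup{\xi^+-\xi^-}{n_x}}\,d\nu(\y).
\end{equation}
Here $\y^-$ and $\y^+$ are the states before and after a reflection, and $f$ accounts for lower-order terms. The relevant curves are the generalized bicharacteristics of R.~Melrose and J.~Sj\"ostrand \cite{MS}, which may reflect, graze the boundary, or glide along it. When the coefficients are smooth enough and these curves form a flow, $\mu$ is transported by it \cite{Le,Bu,BL}. This is one route to the observability theorem of Bardos, Lebeau, and Rauch \cite{BLR}.

N.~Burq, B.~Dehman, and J.~Le Rousseau derived \eqref{eq:GL} for a $C^1$ metric and a $C^2$ boundary in \cite{BDLR1}, after treating closed manifolds in \cite{BDLR0}. At this regularity the curves are not unique. The main result of \cite{BDLR2}, Theorem~3.4 there, is that $\supp\mu$ is a union of maximal generalized bicharacteristics. Whether the superposition principle holds for \eqref{eq:GL} is left open in \cite[Sections 1.1 and 3]{BDLR2}. We answer this question:
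\begin{center}
\emph{$(\mu,\nu)$ solves \eqref{eq:GL} if and only if it is a superposition\\ of solutions carried by single maximal generalized bicharacteristics.}
\end{center}
Our proof uses one derivative less on both the metric and the boundary. It gives back the support theorem, now for $C^1$ boundaries. We also describe what happens if no sign is imposed on $\nu$.

\subsection{Method and related work}
The difference quotient in \eqref{eq:GL} is the average of a derivative along the segment $[\y^-,\y^+]$. If one spreads $\nu$ over these segments, \eqref{eq:GL} becomes a transport equation \emph{without boundary}, for a bounded Borel vector field. Its integral curves cross a segment where a bicharacteristic would jump. A small correction of the time variable increases along the segments as well, so the usual superposition principle applies. It then remains to undo the change of time and to study the regularity of the resulting curves.

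Several ingredients are borrowed. Decomposing a vector measure into curves goes back to S.~Smirnov \cite{Sm}. Normalizing a singular flux and then reparametrizing to obtain curves with jumps is the approach of S.~Almi, R.~Rossi, and G.~Savar\'e \cite{ARS} for continuity equations in $\R^d$, and theirs is the closest earlier work in method. Superposition with a zero-order term is due to S.~Maniglia \cite{Ma}; see also \cite{LMS} and the recent article \cite{AS}. Our integral notion of curve is that of an elastic bounce trajectory in mechanics \cite{Sc,BP}.

\subsection{Consequences in the presence of a flow}
Two further problems are raised in \cite[Section 1.2]{BDLR2}. The first is to show that $\mu$ is transported if generalized bicharacteristics happen to be unique. It is announced there as work in progress, and it follows at once from superposition (Corollary~\ref{cor:flow}).

The second is to obtain transport along an almost everywhere defined flow if $\Hp$ is of class $W^{1,1}$ or $BV$, as in the theory of R.~DiPerna and P.-L.~Lions \cite{DL} and of Ambrosio \cite{A}. Theorem~\ref{thm:BV} does this for locally bounded densities. Related results are those of \cite{CDS}, for inflow conditions, and of X.~Fern\'andez-Real \cite{FR}, for the Vlasov--Poisson system with specular reflection in $C^{2,1}$ domains.

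Finally, Theorem~\ref{thm:ae} gives the exact Sobolev range in which uniqueness holds through almost every point. For general Sobolev vector fields this question is studied in \cite{CC,BCD,Ku}, and for general Hamiltonians in \cite{GS}. There the critical exponent is tied to the dimension of the space on which the field lives. For geodesics it is $d-1$, although the phase space has dimension $2d$.

\subsection{Outline and notation}
Section~\ref{sec:geo} introduces the geometry and Section~\ref{sec:main} states the results. Section~\ref{sec:free} treats the equation without boundary. In Section~\ref{sec:geo2} we identify our curves with generalized bicharacteristics. The superposition principle is proven in Section~\ref{sec:proof}, signed boundary measures are treated in Section~\ref{sec:mass}, and flows in Section~\ref{sec:flow}. Appendix~\ref{app} contains the counterexample.

Repeated indices are summed. The image of a measure $\sigma$ by a map $e$ is $e_*\sigma$. The letter $C$ denotes constants that may change from line to line.

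\section{Geometrical setting I}\label{sec:geo}

\subsection{Regularity and vector field}
Let $\tM$ be a $d$-dimensional $C^2$ manifold without boundary, with a Riemannian metric $g$, and let $\M=\{z\geq0\}$ be a compact subset. Points of the $C^1$ manifold $T^*(\R\times\tM)$ are written $\y=(t,x,\tau,\xi)$. Set
\[
 p(\y)=-\tau^2+|\xi|_x^2,\qquad \Z=\{\y;\ x\in\M,\ p(\y)=0,\ \tau\neq0\}.
\]
The following is assumed throughout.

\begin{assumption}\label{ass:geo}
The metric $g$ is continuous. The function $z$ is $C^1$, with $dz\neq0$ on $\partial\M=\{z=0\}$. A Borel vector field $X$ is given along $\Z$, and in local coordinates
\[
 X=-2\tau\partial_t+2g^{ij}(x)\xi_i\partial_{x_j}+F_j(\y)\partial_{\xi_j},
\]
where $F$ is bounded when $(x,\tau,\xi)$ stays in a compact subset of the chart.
\end{assumption}

We speak of the \emph{regular setting} if $z$ is $C^2$, $g$ is $C^1$, and $X=\Hp$, that is, $F_j=-\partial_{x_j}|\xi|_x^2$. This is the setting of \cite{BDLR2}.

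\subsection{The cotangent bundle at the boundary}
For $x\in\partial\M$ let $n^*_x=dz/|dz|_x$, and let $n_x$ be the dual vector, which is the inward unit normal. On $\{z=0\}$ define
\[
 \lambda(\y)=\dup{\xi}{n_x},\qquad N=n^*_x\cdot\partial_\xi .
\]
Thus $Xz=2|dz|_x\lambda$ there. The projection $\pi\y$ and the reflection $\Sigma\y$ are obtained by replacing $\xi$ with $\xi-\lambda n_x^*$ and $\xi-2\lambda n_x^*$ respectively.

The set $\Z\cap\{z=0\}$ splits into the hyperbolic sets $\Hy^\pm=\{\pm\lambda>0\}$ and the glancing set $\G=\{\lambda=0\}$. Put $\Hy=\Hy^+\cup\Hy^-$ and $\Pa=\pi(\Hy\cup\G)$. For $\y\in\Pa$ and $\theta\in[-1,1]$ set
\[
 \y^\theta=\big(t,x,\tau,\xi+\theta\sqrt{-p(\y)}\,n_x^*\big),\qquad \y^\pm=\y^{\pm1}\in\Z .
\]
For a $C^1$ function $a$ define the continuous function
\begin{equation}\label{eq:D}
 Da(\y)=\frac12\int_{-1}^1Na(\y^\theta)\,d\theta
 =\begin{cases}\dfrac{a(\y^+)-a(\y^-)}{2\lambda(\y^+)}&\text{if }\y\in\Pa\setminus\G,\\[2mm] Na(\y)&\text{if }\y\in\G.\end{cases}
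\end{equation}
This is the integrand of \eqref{eq:GL} applied to $a$, with the convention of \cite[Remark 3.3]{BDLR2} on $\G$.

In what follows $U$ is an open subset of $\Z$ such that $U\cap\{z=0\}$ is invariant under $\Sigma$, and $\Up=\{\y\in\Pa;\ \y^\pm\in U\}$. Remark~\ref{rem:U} shows that invariance is no restriction.

\subsection{Rays and generalized bicharacteristics}

\begin{definition}\label{def:ray}
Let $J$ be an open interval. A right-continuous map $\gamma=(t,x,\tau,\xi):J\to\Z$ is a \emph{ray} if $\tau$ and $t+2\tau s$ are constant, $x$ is locally Lipschitz, and there is a nonnegative Radon measure $\beta$ on $J$, carried by $\{s;\ x(s)\in\partial\M\}$, such that in local coordinates
\begin{equation}\label{eq:ray}
 \dot x_j=2g^{ij}(x)\xi_i\ \text{ a.e.},\qquad d\xi=F(\gamma)\,ds+n^*_{x(s)}\,d\beta .
\end{equation}
The ray is \emph{maximal in $U$} if $\gamma(J)\subset U$ and the preimage of each compact subset of $U$ is relatively compact in $J$.
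\end{definition}

The measure $\beta$, the reaction of the boundary, is determined by $\gamma$. A maximal ray cannot be extended within $U$. For $U=\Z$, maximality means $J=\R$.

In the regular setting $\Hp z$ is $C^1$. On $\G$ set
\[
 k=-\frac{\Hp^2z}{2|dz|_x},\qquad \Gg=\{k>0\},\qquad \Gd=\{k<0\}.
\]
These are the gliding and the diffractive sets, and $\Hp+kN$ is the gliding vector field. The next definition is \cite[Definition 2.8]{BDLR2}, with right-continuous representatives.

\begin{definition}\label{def:gb}
In the regular setting, $\gamma:J\to\Z$ is a \emph{generalized bicharacteristic} if there is a set $B\subset J$ of isolated points with the following properties.
\begin{enumerate}
\item At every $s\notin B$ one has $\gamma(s)\notin\Hy$, and $\gamma$ has derivative $(\Hp+\one_{\Gg}kN)(\gamma(s))$.
\item For $s\in B$ one has $\gamma(s)=\gamma(s^+)=\Sigma\gamma(s^-)\in\Hy^+$, and $z>0$ at all other nearby times.
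\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:equiv}
In the regular setting, rays and generalized bicharacteristics are the same curves, and
\begin{equation}\label{eq:beta}
 \beta=\sum_{s\in B}2\lambda(\gamma(s))\,\delta_s+(\one_{\Gg}k)(\gamma)\,ds .
\end{equation}
\end{proposition}

A proof is given in Section~\ref{sec:geo2}.

\section{Main results and open questions}\label{sec:main}

Fix a locally bounded Borel function $f$ on $U$. A \emph{test function} is a $C^1$ function $a$ on $T^*(\R\times\tM)$ such that $\supp a\cap\Z$ is a compact subset of $U$. Let $\mu$ and $\nu$ be nonnegative Radon measures on $U$ and $\Up$. We call $(\mu,\nu)$ a \emph{solution} if
\begin{equation}\label{eq:E}
 \dup{\mu}{Xa-fa}+\dup{\nu}{Da}=0\qquad\text{for all test functions }a .
\end{equation}
For $X=\Hp$ this is \eqref{eq:GL}. We call $\mu$ a solution if such a $\nu$ exists.

A \emph{weight} along a ray $\gamma$ is a positive locally Lipschitz function $m$ with $\dot m=-f(\gamma)m$. It is a constant if $f=0$. A weighted maximal ray defines Radon measures on $U$ and $\Up$ by
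\[
 \dup{\mu_{\gamma,m}}{a}=\int_Ja(\gamma)\,m\,ds,\qquad
 \dup{\nu_{\gamma,m}}{a}=\int_Ja(\pi\gamma)\,m\,d\beta .
\]
A \emph{family} consists of a standard Borel space $\Omega$, a $\sigma$-finite Borel measure $\eta$ on it, and weighted maximal rays $(\gamma_\omega,m_\omega)_{\omega\in\Omega}$. We write $\mu_\omega,\nu_\omega$ for their measures. We require $(\omega,s)\mapsto(\gamma_\omega(s),m_\omega(s))$ to be a Borel map with Borel domain, and $\omega\mapsto\dup{\nu_\omega}{a}$ to be Borel for Borel $a\geq0$.

\begin{theorem}[superposition principle]\label{thm:main}
Under Assumption~\ref{ass:geo}, a pair $(\mu,\nu)$ of nonnegative Radon measures is a solution if and only if there is a family of weighted maximal rays in $U$ such that
\begin{equation}\label{eq:rep}
 \mu=\int_\Omega\mu_\omega\,d\eta(\omega),\qquad \nu=\int_\Omega\nu_\omega\,d\eta(\omega).
\end{equation}
In the regular setting the $\gamma_\omega$ are maximal generalized bicharacteristics.
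\end{theorem}

We then say that the family \emph{represents} the solution.

\begin{remark}\label{rem:U}
In \cite{BDLR2} the equation holds against $C^1_c(\mathscr U)$, for an arbitrary open set $\mathscr U$ of phase space. Let $U$ be $\mathscr U\cap\Z$ with those hyperbolic points removed whose reflection is not in $\mathscr U$. Then $U$ is open and invariant. A test function coincides near $\Z$ with an element of $C^1_c(\mathscr U)$, so \eqref{eq:E} holds. The removed points are $\mu$-negligible by Lemma~\ref{lem:mass}. Hence \eqref{eq:rep} represents the whole of $\mu$.
\end{remark}

The support theorem follows, and it does not need a $C^2$ boundary.

\begin{corollary}\label{cor:supp}
If $X$ is continuous, the support of a solution $\mu$ is a union of maximal rays, left limits included.
\end{corollary}

The sign of $\nu$ is exactly what prevents mass from creeping along diffractive points.

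\begin{theorem}\label{thm:signed}
In the regular setting, suppose that \eqref{eq:E} holds with $\mu\geq0$ and a signed Radon measure $\nu$. Then $\one_\G\nu=k\one_\G\mu$, and $(\mu,\nu^+)$ is represented by maximal rays of the vector field $\Hp+\one_{\Gd}kN$. Moreover, the following are equivalent: $\nu\geq0$; $\mu(\Gd)=0$; $\mu$ is a superposition of weighted maximal generalized bicharacteristics.
\end{theorem}

Now take $U=\Z$. Given a measurable map $(s,\y)\mapsto\Phi_s(\y)$, we say that $\mu$ is \emph{transported by $\Phi$} if, for all $s\in\R$ and all Borel $a\geq0$,
\begin{equation}\label{eq:transport}
 \int a(\Phi_s\y)\exp\Big(-\int_0^sf(\Phi_{s'}\y)\,ds'\Big)\,d\mu(\y)=\int a\,d\mu .
\end{equation}

\begin{corollary}\label{cor:flow}
Let $\mu$ be a solution in $\Z$. Suppose that for $\mu$-almost every $\y$ there is only one maximal ray $s\mapsto\Phi_s(\y)$ equal to $\y$ at $s=0$. Then $\Phi$ is measurable and transports $\mu$.
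\end{corollary}

In the last two results $\tM$ is smooth, $\partial\M$ is still only $C^1$, and $X$ is a Borel representative of $\Hp$. The Liouville measure $\ell$ is $dt\,dx\,d\xi$ on each of the two sheets $\tau=\pm|\xi|_x$ of $\Z$.

\begin{theorem}\label{thm:BV}
Suppose that $g$ is Lipschitz and that its first derivatives are in $BV_{\mathrm{loc}}(\tM)$. There is a measurable map $\Phi$ such that:
\begin{enumerate}
\item for $\ell$-almost every $\y$, $s\mapsto\Phi_s(\y)$ is a maximal ray with $\Phi_0(\y)=\y$, which avoids $\G$ and has finitely many reflections in bounded time;
\item for all $s,s'$, the map $\Phi_s$ preserves $\ell$, and $\Phi_{s+s'}=\Phi_s\circ\Phi_{s'}$ almost everywhere;
\item for any $f$, every solution $\mu=v\ell$ with $v\in L^\infty_{\mathrm{loc}}(\Z)$ is transported by $\Phi$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:ae}
Let $d\geq2$ and $1\leq q<\infty$.
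\begin{enumerate}
\item Suppose that $g\in C^1\cap W^{2,q}_{\mathrm{loc}}$, with $d=2$ or $q>d-1$. Then exactly one maximal ray passes through $\ell$-almost every point, and every solution $\mu\ll\ell$ is transported.
\item If $d\geq3$, there is a metric of class $C^1\cap W^{2,d-1}$ on a ball of $\R^d$, and a nonempty open subset of $\Z$, through each point of which pass at least two maximal generalized bicharacteristics.
\end{enumerate}
\end{theorem}

Three questions are not addressed here. We do not treat boundaries with corners. We do not know whether solutions with unbounded density are transported if $d\geq3$ and $q\leq d-1$. Finally, Theorem~\ref{thm:main} describes all solutions of the transport equation, but it does not tell which of them are semiclassical measures of waves.

\section{Transport equation, superposition without boundary}\label{sec:free}

We need the classical principle on an arbitrary open set and with a zero-order term. No novelty is claimed for it; compare \cite{Ma,AS}. We include a proof, which is the smoothing argument of \cite{AC} with the square-root weights of \cite{LMS}.

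\begin{proposition}\label{prop:free}
Let $O\subset\R_u\times\R^n_y$ be open. Let $V:O\to\R^n$ be Borel with $|V|\leq L$, let $c$ be a locally bounded Borel function on $O$, and put $W=\partial_u+V\cdot\nabla_y$. Suppose that $\sigma$ is a nonnegative Radon measure on $O$ with $\dup{\sigma}{Wa+ca}=0$ for all $a\in C^1_c(O)$.

Then there are a standard Borel space $\Omega$, a $\sigma$-finite measure $\eta$, and triples $(y_\omega,I_\omega,m_\omega)$ depending on $\omega$ in a Borel way, such that:
\begin{enumerate}
\item $y_\omega:\R\to\R^n$ is $L$-Lipschitz, and $I_\omega$ is a component of $\{u;\ (u,y_\omega(u))\in O\}$;
\item $m_\omega>0$ is locally Lipschitz on $I_\omega$, and $\dot y_\omega=V(u,y_\omega)$, $\dot m_\omega=c(u,y_\omega)m_\omega$ a.e.\ on $I_\omega$;
\item $\dup{\sigma}{a}=\int_\Omega\int_{I_\omega}a(u,y_\omega(u))\,m_\omega(u)\,du\,d\eta(\omega)$ for all Borel $a\geq0$.
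\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $\sigma\neq0$.

\emph{Reduction to a finite measure.} Take $\chi_j\in C_c^\infty(O)$ with locally finite supports and no common zero. Choose $\eps_j>0$ such that
\[
 \sum_j\eps_j\dup{\sigma}{(1+c^2)\chi_j^2+|\nabla\chi_j|^2}<\infty .
\]
Set $\chi=\sum\eps_j\chi_j^2$, $\sigma'=\chi\sigma$, and $c'=c+W\chi/\chi$. We may normalize $\sigma'$ to be a probability. Since $(W\chi)^2\leq4\chi\sum\eps_j(W\chi_j)^2$, one has $c'\in L^2(\sigma')$. Extend $\sigma'$, $V$, $c'$ by zero outside $O$. Testing the equation with $\eps_j\chi_j^2a$ and summing gives $\dup{\sigma'}{Wa+c'a}=0$ for all bounded $C^1$ functions $a$ on $\R^{1+n}$ with bounded gradient.

\emph{Smoothing.} With $G_\eps$ the Gaussian kernel on $\R^{1+n}$, define
\[
 \sigma_\eps=\sigma'*G_\eps>0,\qquad V_\eps\sigma_\eps=(V\sigma')*G_\eps,\qquad c_\eps\sigma_\eps=(c'\sigma')*G_\eps .
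\]
Then $|V_\eps|\leq L$ and $\partial_u\sigma_\eps+\dv_y(V_\eps\sigma_\eps)=c_\eps\sigma_\eps$. Let $y(u,y_0)$ be the flow of $V_\eps$ from $u=0$. The function $\rho(u,y_0)=\sigma_\eps(u,y)\det\partial_{y_0}y$ satisfies $\partial_u\rho=c_\eps\rho$, and $M(y_0)=\int\rho\,du$ has integral $1$. Put $r=(\rho/M)^{1/2}$. Let $\eta_\eps$ be the image of $M\,dy_0$ by the map $y_0\mapsto(y(\cdot,y_0),r(\cdot,y_0))$ into
\[
 \mathcal Y=\{(y,r)\in C(\R;\R^n\times[0,\infty));\ y\text{ is $L$-Lipschitz},\ \|r\|_{L^2}\leq1\}.
\]
This is a Polish space for locally uniform convergence. On $\eta_\eps$-almost every curve one has $\dot y=V_\eps$, $2\dot r=c_\eps r$, and $\|r\|_{L^2}=1$. Moreover,
\begin{equation}\label{eq:repeps}
 \iint a(u,y(u))\,r(u)^2\,du\,d\eta_\eps=\int a\,\sigma_\eps .
\end{equation}

\emph{Compactness.} By \eqref{eq:repeps} and Jensen's inequality, $\int\|2\dot r\|_{L^2}^2\,d\eta_\eps\leq\dup{\sigma'}{c'^2}$. If $|y(0)|>(1+L)R$, the graph of $y$ misses the ball of radius $R$. So the $\eta_\eps$-probability of this event is at most the mass of $\sigma_\eps$ outside the ball. Hence $(\eta_\eps)_{\eps<1}$ is tight. Let $\eta$ be a narrow limit as $\eps\to0$. For $a\in C_c$ the inner integral in \eqref{eq:repeps} is bounded and continuous on $\mathcal Y$. Thus \eqref{eq:repeps} holds with $\eta$ and $\sigma'$, first for such $a$ and then for all Borel $a\geq0$.

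\emph{The differential equations.} For Borel $\bar V,\bar c$ set
\[
 \mathcal E_{\bar V,\bar c}(y,r)=\int r^2|\dot y-\bar V(u,y)|^2\,du+\int|2\dot r-\bar c(u,y)r|^2\,du ,
\]
with value $+\infty$ if $r$ is not locally absolutely continuous. Set also $\delta=\dup{\sigma'}{|V-\bar V|^2+|c'-\bar c|^2}$. Take $\bar V,\bar c$ continuous with compact support. Then $\mathcal E_{\bar V,\bar c}$ is lower semicontinuous on $\mathcal Y$, by weak lower semicontinuity of the $L^2$ norm. By \eqref{eq:repeps} and Jensen's inequality,
\[
 \int\mathcal E_{\bar V,\bar c}\,d\eta\leq\limsup_{\eps\to0}\int\big(|V_\eps-\bar V|^2+|c_\eps-\bar c|^2\big)\sigma_\eps\leq\delta .
\]
The representation of $\sigma'$ then gives $\int\mathcal E_{V,c'}\,d\eta\leq4\delta$. As $\delta$ can be made arbitrarily small, $\mathcal E_{V,c'}=0$ almost everywhere.

\emph{Conclusion.} Consider a pair $(y,r)$ with $\mathcal E_{V,c'}=0$, and a component $I$ of $\{u;\ (u,y(u))\in O\}$. Since $c'$ is locally bounded in $O$, either $r\equiv0$ on $I$ or $r>0$ on $I$. In the second case $\dot y=V$ on $I$, and $m=r^2/\chi(u,y)$ satisfies $\dot m=cm$. Label each component with $r>0$ by its first rational point in a fixed enumeration of $\mathbb Q$. The labelled pairs form a Borel subset $\Omega$ of $\mathcal Y\times\mathbb Q$, which we equip with the product of $\eta$ and the counting measure. Applying the representation of $\sigma'$ to $a/\chi$ gives (3).
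\end{proof}

\section{Geometrical setting II}\label{sec:geo2}

\subsection{Rays at the boundary}

\begin{lemma}\label{lem:chain}
Let $\gamma$ be a ray. If $x(s)\in\partial\M$ and $\y=\pi\gamma(s)$, then $\gamma(s^\pm)=\y^\pm$ and $\beta(\{s\})=2\lambda(\y^+)$. If moreover $\y\notin\G$, then $z>0$ at all other nearby times. For every $C^1$ function $a$,
\begin{equation}\label{eq:chain}
 d(a\circ\gamma)=Xa(\gamma)\,ds+Da(\pi\gamma)\,d\beta .
\end{equation}
\end{lemma}

\begin{proof}
The function $z\circ x$ is minimal at $s$, and its one-sided derivatives there are $2|dz|_x\lambda(\gamma(s^\pm))$. Hence $\pm\lambda(\gamma(s^\pm))\geq0$. The covectors $\xi(s^\pm)$ both have norm $|\tau|$, and they differ by $\beta(\{s\})n_x^*$. This proves the first two assertions.

In particular the nonatomic part of $\beta$ is carried by $\gamma^{-1}(\G)$, where $Da=Na$. At an atom, the jump of $a\circ\gamma$ is $Da(\y)\beta(\{s\})$. So \eqref{eq:chain} is the chain rule for functions of bounded variation \cite[Theorem 3.96]{AFP}.
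\end{proof}

\subsection{Proof of Proposition~\ref{prop:equiv}}
Along a curve $\gamma$ write $w=\Hp z(\gamma)$ and $h=\Hp^2z(\gamma)$.

\medskip\noindent\textbf{Rays are generalized bicharacteristics.}
Let $B$ be the set of atoms of $\beta$. Lemma~\ref{lem:chain} gives the required behavior on $B$, and interior times are clear. Apply \eqref{eq:chain} to $z$, $\Hp z$, and $(\Hp z)^2$. Since $D(\Hp z)=2|dz|_x$ and $D((\Hp z)^2)=0$, one finds
\begin{equation}\label{eq:w}
 \dot z=w,\qquad dw=h\,ds+2|dz|_x\,d\beta,\qquad d(w^2)=2wh\,ds .
\end{equation}
Suppose that $\gamma(s_0)\in\G$. Then $\gamma$ is continuous at $s_0$ and $w(s_0)=0$. Put $h_0=h(s_0)$.

If $h_0>0$, then $dw\geq\frac12h_0\,ds$ near $s_0$. So $w$ has the sign of $s-s_0$, and $z>0$ for $s\neq s_0$. Thus $\beta$ vanishes near $s_0$, and $\gamma$ is an integral curve of $\Hp$ there.

If $h_0\leq0$, we use the function $E=\frac12w^2-h_0z\geq\frac12w^2$, as in \cite[Section 5.6]{BDLR2}. By \eqref{eq:w} it is Lipschitz, with $\dot E=w(h-h_0)$, and $E(s_0)=0$. Taking suprema over $|s-s_0|\leq\delta$ gives
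\[
 \tfrac12\sup w^2\leq\delta\,\sup|w|\,\sup|h-h_0| .
\]
Hence $w(s)=o(s-s_0)$. Since $\beta\geq0$, the second identity in \eqref{eq:w} now shows that the distribution function of $\beta$ has derivative $k(\gamma(s_0))$ at $s_0$. By \eqref{eq:ray}, $\gamma$ is differentiable at $s_0$ with derivative $\Hp+kN$, as required.

The distribution function of $\beta$ thus has the finite derivative $(\one_{\Gg}k)(\gamma)$ at every point outside $B$. The singular part of a measure is carried by the points where its derivative is infinite, so \eqref{eq:beta} follows.

\medskip\noindent\textbf{Generalized bicharacteristics are rays.}
This is close to \cite[Appendix A]{BDLR2}. Near the boundary use coordinates with $x_d=z$, and write $\xi=(\xi',\xi_d)$. The functions $t,x,\tau,\xi'$ are continuous. Outside the countable set $B$ they are differentiable, with locally bounded derivatives. They are therefore locally Lipschitz.

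Let $\phi\in C^1(\R)$ be odd and zero on $[-1,1]$, with $0\leq\phi'\leq1$ and $\phi'=1$ outside $[-2,2]$. Put $\phi_\eps(w)=\eps\phi(w/\eps)$. As $|w|$ is continuous, the set $\{s\in B;\ w(s)\geq\eps\}$ is closed and discrete. So $\phi_\eps(w)$ has locally finitely many jumps and is Lipschitz between them. This gives
\[
 \phi_\eps(w(s_2))-\phi_\eps(w(s_1))=\int_{s_1}^{s_2}\phi_\eps'(w)\dot w\,ds+\sum_{s\in B\cap(s_1,s_2]}2\phi_\eps(w(s)).
\]
By Fatou's lemma $\sum w(s)$ converges. Let $\eps\to0$ and use that $\dot w=0$ a.e.\ on $\{w=0\}$. One obtains $dw=\dot w\,ds+\sum_B2w(s)\delta_s$.

Now $\xi_d$ is a $C^1$ function of $(x,\xi',w)$. So $\xi$ has locally bounded variation and no Cantor part. Its pointwise derivative and its jumps are those prescribed by Definition~\ref{def:gb}. This is \eqref{eq:ray} with $\beta$ given by \eqref{eq:beta}. \qed

\section{Superposition up to the boundary}\label{sec:proof}

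\subsection{Filling in the jumps}
Add the reflection segments to $\Z$ and to $U$:
\[
 \tZ=\Z\cup\{\y^\theta;\ \y\in\Pa,\ |\theta|\leq1\},\qquad
 \tilde U=U\cup\{\y^\theta;\ \y\in\Up,\ |\theta|\leq1\}.
\]
The set $\tZ$ is closed in $\{\tau\neq0\}$. Because $U$ is invariant, $\tilde U$ is open in $\tZ$ and $\tilde U\cap\Z=U$. Let $\tilde\nu$ be the image of $\nu\otimes\frac12d\theta$ by $(\y,\theta)\mapsto\y^\theta$. It is a Radon measure on $\tilde U$, and $\pi_*\tilde\nu=\nu$. By \eqref{eq:D}, equation \eqref{eq:E} reads
\begin{equation}\label{eq:filled}
 \dup{\mu}{Xa-fa}+\dup{\tilde\nu}{Na}=0 .
\end{equation}

A \emph{filled ray} is a proper, locally Lipschitz map $\tg$ from an open interval $I$ to $\tilde U$ such that
\[
 \frac{d\tg}{du}=\alpha_0X(\tg)+\alpha_1N(\tg)\quad\text{a.e.}
\]
Here $\alpha_0,\alpha_1\geq0$ are bounded measurable functions on $I$ with $\alpha_0+\alpha_1>0$. We require that $\alpha_0=0$ a.e.\ where $\tg\notin\Z$, and that $\alpha_1=0$ a.e.\ where $z\neq0$. Along a filled ray $\tau$ is constant, and $S=-t/(2\tau)$ satisfies $S'=\alpha_0$.

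\begin{lemma}\label{lem:time}
For a filled ray, $J=S(I)$ is an open interval and $\gamma(s)=\tg(\max S^{-1}(s))$ is a maximal ray in $U$. Moreover:
\begin{enumerate}
\item $S_*(\alpha_0\,du)=ds$, and $\gamma\circ S=\tg$ almost everywhere for $\alpha_0\,du$;
\item $S_*(\alpha_1\,du)=\beta$, and $\pi\gamma\circ S=\pi\tg$ almost everywhere for $\alpha_1\,du$;
\item every point of $\tg(I)\cap\Z$ is of the form $\gamma(s)$ or $\gamma(s^-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a level set of $S$ of positive length. On it $\alpha_0=0$ a.e. So $x$ is a fixed point of $\partial\M$, and $\tg$ moves strictly in the direction $N$. It therefore stays in one segment $[\y^-,\y^+]$ with $\y\in\Up$. This segment is a compact subset of $\tilde U$. By properness, every level set of $S$ is thus a compact interval $[u_-(s),u_+(s)]$ in $I$. It follows that $J$ is open and that $S:I\to J$ is proper.

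Every interval $(u_+(s),u_+(s)+\delta)$ contains a set of positive measure on which $\alpha_0>0$, and there $\tg\in\Z$. Hence $\tg(u_+(s))\in\Z\cap\tilde U=U$. The same holds for $u_-(s)$. The function $u_+$ is right-continuous with left limit $u_-$. So $\gamma$ is right-continuous with values in $U$, and $\gamma(s^-)=\tg(u_-(s))$. Interior points of the segments are not in $\Z$, which gives (3).

The level sets of positive length are countably many and are negligible for $\alpha_0\,du$. This gives (1). Define $\beta=S_*(\alpha_1\,du)$. Since $x$ and $\pi\tg$ are constant on these level sets, (2) holds and $\beta$ is carried by the boundary times. Integrating the equation for $\tg$ over $S^{-1}((s_1,s_2])=(u_+(s_1),u_+(s_2)]$ gives \eqref{eq:ray}. Maximality follows from the properness of $\tg$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pfmain}
Suppose first that \eqref{eq:rep} holds. If $a$ is a test function, $m_\omega\,a\circ\gamma_\omega$ has compact support, so its derivative has integral zero. By \eqref{eq:chain}, this says that $(\mu_\omega,\nu_\omega)$ is a solution. Integrating in $\omega$ gives \eqref{eq:E}.

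Conversely, let $(\mu,\nu)$ be a solution.

\medskip\noindent\textbf{Localization in $\tau$.}
Since $X\tau=N\tau=0$, the pair $\psi(\tau)(\mu,\nu)$ is a solution for any nonnegative $\psi\in C^1_c(\R\setminus\{0\})$. A countable disjoint union of families is a family. By a partition of unity, it thus suffices to represent this pair when $\psi$ is supported in a compact interval $K$ that does not contain $0$. Write $\tZ_K=\tZ\cap\{\tau\in K\}$.

\medskip\noindent\textbf{A time function.}
Choose a $C^1$ vector field $Y$ on $\tM$ with $\dup{n_x^*}{Y(x)}\geq1$ on $\partial\M$. Set
\[
 u=At+\dup{\xi}{Y(x)},
\]
where the constant $A$ has the sign opposite to that of $\tau$ on $K$. Then $Nu\geq1$. By Assumption~\ref{ass:geo}, $X\dup{\xi}{Y}$ is bounded on $\Z\cap\tZ_K$. So $Xu\geq1$ there if $|A|$ is large. Define
\[
 \sigma=\psi(\tau)\big((Xu)\mu+(Nu)\tilde\nu\big),\qquad \psi\mu=\alpha_0\sigma,\qquad \psi\tilde\nu=\alpha_1\sigma .
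\]
We choose the Borel densities $\alpha_0,\alpha_1\in[0,1]$ so that $\alpha_0=0$ off $\Z$, $\alpha_1=0$ off $\{z=0\}$, and $\alpha_0Xu+\alpha_1Nu=1$ everywhere on $\tilde U\cap\tZ_K$. Put
\[
 W=\alpha_0X+\alpha_1N,\qquad c=-\alpha_0f .
\]
Then $Wu=1$. Applying \eqref{eq:filled} to $\psi a$ gives $\dup{\sigma}{Wa+ca}=0$ whenever $\psi a$ is a test function.

\medskip\noindent\textbf{Embedding.}
Let $\kappa=\kappa(x,\tau,\xi)$ be a $C^1$ embedding of $\R_\tau\times T^*\tM$ into some $\R^n$. Then $\iota=(u,\kappa)$ embeds the phase space into $\R^{1+n}$, and $\iota(\tZ_K)$ is the product of $\R$ and a compact set. Hence
\[
 O=\R^{1+n}\setminus\iota(\tZ_K\setminus\tilde U)
\]
is open. If $a\in C^1_c(O)$, then $\psi\cdot(a\circ\iota)$ is a test function. So Proposition~\ref{prop:free} applies to $\iota_*\sigma$, with the bounded field $V=W\kappa$ and the function $c$, both extended by zero.

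For almost every $\omega$, the point $(u,y_\omega(u))$ belongs to the closed set $\iota(\tZ_K)$ for almost every $u\in I_\omega$, hence for every $u\in I_\omega$. Therefore $\tg_\omega(u)=\iota^{-1}(u,y_\omega(u))$ is a locally Lipschitz integral curve of $W$ in $\tilde U$. It is proper because $I_\omega$ is a whole component. Thus it is a filled ray, with coefficients $\alpha_0(\tg_\omega)$ and $\alpha_1(\tg_\omega)$.

\medskip\noindent\textbf{Conclusion.}
Let $\gamma_\omega$ be the ray given by Lemma~\ref{lem:time}. The function $\tilde m_\omega$ provided by Proposition~\ref{prop:free} satisfies $d\tilde m_\omega/du=-\alpha_0f\tilde m_\omega$. By Lemma~\ref{lem:time}(1), $\tilde m_\omega=m_\omega\circ S$ for a weight $m_\omega$ along $\gamma_\omega$. For Borel $a\geq0$ one obtains
\begin{align*}
 \dup{\psi\mu}{a}&=\dup{\sigma}{\alpha_0a}=\iint(\alpha_0a)(\tg_\omega)\,\tilde m_\omega\,du\,d\eta=\int\dup{\mu_\omega}{a}\,d\eta,\\
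 \dup{\psi\nu}{a}&=\dup{\sigma}{\alpha_1\,a\circ\pi}=\iint(\alpha_1\,a\circ\pi)(\tg_\omega)\,\tilde m_\omega\,du\,d\eta=\int\dup{\nu_\omega}{a}\,d\eta .
\end{align*}
The function $S$ is Borel in $(\omega,u)$, and it is continuous and monotone in $u$. So $\max S^{-1}(s)$ is Borel in $(\omega,s)$. Together with the expression of $\dup{\nu_\omega}{a}$ as an integral in $u$, this gives the required measurability. The last assertion of the theorem is Proposition~\ref{prop:equiv}. \qed

\subsection{Proof of Corollary~\ref{cor:supp}}
Let $\y^0\in\supp\mu$, and use the construction above with $\psi(\tau^0)>0$. For almost every $\omega$, $\alpha_0(\tg_\omega)$ vanishes a.e.\ where $\tg_\omega\notin\supp\mu$. Among these curves there is a sequence $\tg_j$ with points tending to $\y^0$.

The corresponding maps $y_j:\R\to\R^n$ are uniformly Lipschitz. After extraction they converge locally uniformly to a map $y$. Let $I$ be the component of $\{u;\ (u,y(u))\in O\}$ that contains $u(\y^0)$. Each compact subinterval of $I$ lies in the domain of $\tg_j$ for large $j$. So $\tg=\iota^{-1}(u,y(u))$ is a proper curve in $\tilde U$ through $\y^0$.

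Let $\bar\alpha_0,\bar\alpha_1$ be weak-$*$ limits of $\alpha_0(\tg_j),\alpha_1(\tg_j)$. The sets $\supp\mu$ and $\{z=0\}$ are closed in $\tilde U$. Hence $\bar\alpha_0=0$ a.e.\ where $\tg\notin\supp\mu$, and $\bar\alpha_1=0$ a.e.\ where $z\neq0$. Extend $X\iota$ and $N\iota$ continuously to $\tZ_K$. One can then pass to the limit in the differential equation, whose first component reads $\bar\alpha_0Xu+\bar\alpha_1Nu=1$. Thus $\tg$ is a filled ray.

By Lemma~\ref{lem:time}, the associated maximal ray passes through $\y^0$ and lies in $\supp\mu$ at almost every time. By right-continuity all its values and left limits lie in $\supp\mu$. \qed

\medskip
In the situation of Remark~\ref{rem:U}, the removed points of $\supp\mu$ are endpoints of such rays. Indeed, a removed point of $\Hy^+$ is a limit of interior points of $\supp\mu$, because $\mu(\Hy)=0$. The rays issued from these points move away from the boundary during a fixed time. A subsequence converges to an integral curve of $X$ in $\supp\mu$, which the corollary extends to a maximal ray. The case of $\Hy^-$ is symmetric. This recovers \cite[Theorem 3.4]{BDLR2} in full.

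\section{Mass properties of the measures}\label{sec:mass}

For smooth coefficients, properties of this kind go back to \cite{BG}; see also \cite[Proposition 3.5]{BDLR2}. Fix $\phi\in C^1_c(\R)$ with $\phi(0)=0$ and $\phi'(0)=1$.

\begin{lemma}\label{lem:mass}
If \eqref{eq:E} holds with $\mu\geq0$ and a signed Radon measure $\nu$, then $\mu(\Hy)=0$, and $\nu\geq0$ outside $\G$.
\end{lemma}

\begin{proof}
For a test function $a_0$, take $a=\eps\phi(z/\eps)a_0$. Then $Da=0$, and $Xa\to\one_{z=0}(Xz)a_0$ boundedly as $\eps\to0$. Hence $\one_{z=0}(Xz)\mu=0$, that is, $\mu(\Hy)=0$. This argument does not use the invariance of $U$.

Now let $a_0\geq0$ be supported near a point of $\Hy^+$, where $Xz>0$. Take $a=\phi_1(z/\eps)a_0$, where $\phi_1$ is $C^1$ and nonincreasing, with $\phi_1(0)=1$ and $\phi_1(1)=0=\phi_1(+\infty)$. Then
\[
 \dup{\nu}{Da_0}=-\dup{\mu}{Xa-fa}\geq-\dup{\mu}{\phi_1(z/\eps)(Xa_0-fa_0)}\xrightarrow[\eps\to0]{}0 .
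\]
Since $Da_0(\y)=a_0(\y^+)/(2\lambda(\y^+))$, the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
Take $a=\eps\phi(\Hp z/\eps)a_0$. As $\eps\to0$ one has $a\to0$ uniformly and, boundedly,
\[
 \Hp a\to\one_{\Hp z=0}(\Hp^2z)a_0,\qquad Da\to2|dz|_x\one_\G\,a_0 .
\]
Thus $\one_{\Hp z=0}(\Hp^2z)\mu+2|dz|_x\one_\G\nu=0$. Restricting to $\G$ gives $\one_\G\nu=k\one_\G\mu$. With Lemma~\ref{lem:mass} one finds $\nu=\nu^++k\one_{\Gd}\mu$.

Since $Da=Na$ on $\G$, the pair $(\mu,\nu^+)$ is a solution for $X=\Hp+\one_{\Gd}kN$. This field satisfies Assumption~\ref{ass:geo}, so Theorem~\ref{thm:main} applies.

If $\mu(\Gd)=0$, then $\nu\geq0$. If $\nu\geq0$, then $\mu$ is a superposition of generalized bicharacteristics. Finally, the diffractive times of a generalized bicharacteristic are isolated, as seen in Section~\ref{sec:geo2}. So such a superposition gives no mass to $\Gd$.
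\end{proof}

\section{Transport along a flow}\label{sec:flow}

\subsection{Proof of Corollary~\ref{cor:flow}}\label{sec:pfflow}
Given a family in $\Z$ that represents $\mu$, set $P=m_\omega(s)\,ds\,d\eta(\omega)$ and $e(\omega,s)=\gamma_\omega(s)$. Then $e_*P=\mu$. We say that the family \emph{follows} $\Phi$ if
\begin{equation}\label{eq:follow}
 \gamma_\omega(s'+s)=\Phi_s(\gamma_\omega(s'))\quad\text{for $P$-almost every $(\omega,s')$ and all $s$.}
\end{equation}
In that case the left-hand side of \eqref{eq:transport} equals
\[
 \iint a(\gamma_\omega(s'+s))\,m_\omega(s'+s)\,ds'\,d\eta=\dup{\mu}{a},
\]
so $\mu$ is transported by $\Phi$.

Suppose that, on a Borel set $E$ of full $P$-measure, the point $e(\omega,s')$ determines the curve $\gamma_\omega(s'+\cdot)$. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke}, $e_{|E}$ has a universally measurable right inverse $\y\mapsto(\omega(\y),s'(\y))$ on $e(E)$, which is a set of full $\mu$-measure. Then
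\[
 \Phi_s(\y)=\gamma_{\omega(\y)}(s'(\y)+s)
\]
is measurable, and \eqref{eq:follow} holds. For the corollary, take for $E$ the preimage of a Borel set of full $\mu$-measure on which rays are unique. \qed

\subsection{Solutions with bounded density}
We now assume the hypotheses of Theorem~\ref{thm:BV}. On each sheet of $\Z$ use the variables $(t,x,\xi)$. In these variables $X$ becomes a vector field $b$ on $\R\times(T^*\tM\setminus0)$. It is locally bounded, of class $BV_{\mathrm{loc}}$, and divergence free. Since $\Hp|\xi|_x=0$ a.e., one has $Xa=b(a_{|\Z})$ almost everywhere for $\ell$. For $T>1$ put
\[
 U_T=\Z\cap\{|t|<T,\ 1/T<|\tau|<T\}.
\]

We use the following two results. Let $b\in BV_{\mathrm{loc}}\cap L^\infty_{\mathrm{loc}}$ be divergence free on an open subset of Euclidean space, and let $\Lambda$ be an open subset with $C^1$ boundary. Let $v$ be bounded, with $\dv(vb)=0$ in $\Lambda$. Then $vb$ has a locally bounded normal trace $\Tr(vb)$ on $\partial\Lambda$, defined by the Gauss--Green formula. For $h\in C^1(\R)$:
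\begin{itemize}
\item $\dv(h(v)b)=0$ in $\Lambda$, by \cite[Theorem 3.5]{A};
\item $\Tr(h(v)b)=h(\bar v)\Tr b$ a.e.\ on $\{\Tr b\neq0\}$, where $\bar v=\Tr(vb)/\Tr b$, by \cite[Theorem 4.2]{ACM}.
\end{itemize}

\begin{lemma}\label{lem:ren}
Let $f=0$. Then $\ell$ is a solution in $\Z$. If $v\ell$ is a solution in $U_T$ with $0\leq v\leq C$, then so are $v^2\ell$ and $(C-v)\ell$.
\end{lemma}

\begin{proof}
Let $v\geq0$ be bounded, with $\dv(vb)=0$ in $\{z>0\}$. The Gauss--Green formula reads
\[
 \int v\,Xa\,d\ell=-\int_{z=0}2\lambda\,\bar v\,a\,d\varsigma ,
\]
where $d\varsigma$ is the product of $dt\,d\xi$ and a measure on $\partial\M$. The measure $\varsigma$ is invariant under $\Sigma$, and $\varsigma(\G)=0$. Taking for $h$ a function that vanishes exactly on $[0,\infty)$ shows that $\bar v\geq0$.

If $\bar v\circ\Sigma=\bar v$, the right-hand side equals $-\int_{\Hy^+}4\lambda^2\bar v\,(Da)\circ\pi\,d\varsigma$. So $v\ell$ is a solution. This applies in particular to $v=1$.

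Conversely, let $v\ell$ be a solution. Then $\dv(vb)=0$ in $\{z>0\}$. Test functions supported near $\Hy$ show, by \eqref{eq:D}, that the measure $\lambda\bar v\varsigma$ is odd under $\Sigma$. Hence $\bar v\circ\Sigma=\bar v$. By the two results quoted above, these properties pass to $v^2$ and to $C-v$.
\end{proof}

\begin{lemma}\label{lem:glancing}
In a family that represents $\ell$ with $f=0$, almost every ray avoids $\G$.
\end{lemma}

\begin{proof}
Fix $T$ and $0<\delta<1$. Let $Q_\eps=U_T\cap\{z\leq\eps,\ |Xz|\leq\delta\}$. For small $\eps$ one has $\ell(Q_\eps)\leq C_T\eps\delta$. Set
\[
 \Theta_\delta(\omega)=\liminf_{j\to\infty}\,j\,\big|\{s;\ \gamma_\omega(s)\in Q_{1/j}\}\big| .
\]
By Fatou's lemma, $\int m_\omega\Theta_\delta\,d\eta\leq C_T\delta$. Hence $\inf_\delta\Theta_\delta=0$ almost everywhere. On the other hand, if $\gamma_\omega(s_0)\in\G\cap U_T$, then $\dot z=Xz(\gamma_\omega(s))\to0$ as $s\to s_0$. This gives $\Theta_\delta(\omega)\geq2$ for every $\delta$.
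\end{proof}

\begin{lemma}\label{lem:det}
Suppose that a family of rays in $U_T$, with $f=0$, represents a solution $(C\ell,\nu)$. Then, on a Borel set of full measure of pairs $(\omega,s)$, the point $\gamma_\omega(s)$ determines the ray.
\end{lemma}

\begin{proof}
Work on one sheet. Parametrize the rays by $t\in(-T,T)$, and let $e(\omega,t)$ be the position at time $t$. Absorb the constant factor $m_\omega/(2|\tau_\omega|)$ into $\eta$. Then $e_*(\eta\otimes dt)=C\ell$, and $\eta$ is finite.

Fix $t_0\in(-T,T)$ and a continuous function $a:\Z\to[0,1]$. Set $\varphi(\omega)=a(e(\omega,t_0))$, and define $v\in[0,1]$ by $e_*(\varphi\,\eta\otimes dt)=Cv\ell$. Then $v\circ e$ is the conditional expectation of $\varphi$ given $e$.

By Theorem~\ref{thm:main}, $v\ell$ is a solution. By Lemma~\ref{lem:ren}, so is $v^2\ell$. Test functions that depend only on $(t,\tau)$ show that the $t$-marginal of $v^2\ell$ is a multiple of $dt$. Since $t$ is a function of $e$, for every interval $I\subset(-T,T)$ one has
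\[
 \int_I\!\int|\varphi-v\circ e|^2\,d\eta\,dt=|I|\int\varphi^2\,d\eta-C\int_{t\in I}v^2\,d\ell=\Delta\,|I|,
\]
with $\Delta$ independent of $I$. The conditional expectation minimizes the $L^2$ distance, so
\[
 \Delta\leq\frac1{|I|}\int_I\!\int|a(e(\omega,t_0))-a(e(\omega,t))|^2\,d\eta\,dt .
\]
Let $I$ shrink to $t_0$ from the side on which rays are continuous. This gives $\Delta=0$, that is, $a(e(\omega,t_0))=v(e(\omega,t))$ almost everywhere. Apply this to all rational $t_0$ and to countably many functions $a$ that separate points. One-sided continuity concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BV}]
Take a family $\Omega_0$ that represents $\ell$ in $\Z$. Apply Lemma~\ref{lem:glancing}, and Lemma~\ref{lem:det} for all integers $T$. We obtain a set $E_0$ of full measure on which the rays avoid $\G$ and are determined by the current point. Define $\Phi$ from $E_0$ as in Section~\ref{sec:pfflow}.

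The boundary times of a ray that avoids $\G$ form a closed set of isolated points, by Lemma~\ref{lem:chain}. This gives (1). The family $\Omega_0$ follows $\Phi$, which gives (2).

Now let $\mu=v\ell$ be as in (3), and let $\Omega_1$ represent it. Restrict these rays to $U_T$, and replace each weight by its minimum over $|t|\leq T$, a positive constant. By Theorem~\ref{thm:main} one obtains a solution $\mu'\leq C\ell$ in $U_T$, with $f=0$. By Lemma~\ref{lem:ren}, $C\ell-\mu'$ is also a solution. Let $\Omega_2$ represent it.

The disjoint union of the three families represents $(C+1)\ell$ in $U_T$. Let $E$ be the set given by Lemma~\ref{lem:det} for this union. The set $e(E\cap E_0)$ has full $\ell$-measure in $U_T$. So almost every pair $(\omega,s')$ from $\Omega_1$ with $\gamma_\omega(s')\in U_T$ belongs to $E$ and has the same current point as some pair in $E\cap E_0$. Its ray therefore coincides in $U_T$ with the orbit of $\Phi$ through $\gamma_\omega(s')$. Letting $T\to\infty$, we find that $\Omega_1$ follows $\Phi$. Hence $\mu$ is transported.
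\end{proof}

\subsection{Almost everywhere uniqueness}
We prove part (1) of Theorem~\ref{thm:ae}. The proof combines a one-sided Morrey estimate, as in \cite{CC}, with different scalings of position and momentum, an idea used for the Vlasov equation in \cite{Bo}.

Cover $\M$ by finitely many relatively compact charts, and include all permutations of their coordinates. In one chart write $x=(r,y)\in\R\times\R^{d-1}$. Let $\Gamma\in C_c\cap W^{1,q}(\R^d)$ agree in the chart with the array of first derivatives of $g^{ij}$. Let $h_j(r,y)^q$ be the mean of $|\nabla_y\Gamma(r,\cdot)|^q$ over the ball $B(y,2^{-j})$. Then $\|h_j\|_{L^q}\leq C$ uniformly in $j$. For almost every $r$,
\begin{equation}\label{eq:morrey}
 |\Gamma(r,y)-\Gamma(r,y')|\leq C2^{-j}h_j(r,y)\qquad\text{whenever }|y-y'|\leq2^{-j}.
\end{equation}
This is Morrey's inequality if $q>d-1$, and the fundamental theorem of calculus if $d=2$.

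Take a family that represents $\ell$. Let $A_j(\omega)$ be the integral of $h_j$ along the part of $\gamma_\omega$ that lies in $U_T$ and above the chart. Then $\int m_\omega A_j\,d\eta\leq C_T$. By Fatou's lemma,
\begin{equation}\label{eq:A}
 A_\infty(\omega):=\liminf_{n\to\infty}\frac1n\sum_{j=1}^nA_j(\omega)<\infty
\end{equation}
for almost every $\omega$, for every chart and every integer $T$.

Fix such a ray $\gamma$ that also avoids $\G$. We claim that a maximal ray $\gamma'$ that agrees with $\gamma$ at one time agrees with it at all times. We treat later times, earlier ones being similar. The left limit of a ray determines its value. So it suffices to show that agreement at $s_0$ implies agreement just after $s_0$.

The point $\gamma(s_0)$ is interior or lies in $\Hy^+$. So both curves are integral curves of $\Hp$ on some interval $[s_0,s_0+\delta]$. Choose a chart in which $\dot r\neq0$ at $s_0$, and use $r$ as parameter. Then $dy/dr$ is a $C^1$ function of $(x,\xi)$, and $d\xi/dr$ is linear in $\Gamma(x)$ with coefficients that are $C^1$ in $(x,\xi)$. For $0<\eps<1$, the function $\rho=|y-y'|+\eps|\xi-\xi'|$ therefore satisfies
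\[
 \Big|\frac{d\rho}{dr}\Big|\leq\frac C\eps\,\rho+C\eps\,|\Gamma(r,y)-\Gamma(r,y')| ,
\]
with $C$ independent of $\eps$.

Suppose that $\rho$ is not identically zero. For large $j$, let $I_j$ be the interval between the first points at which $\rho=2^{-j-1}$ and $\rho=2^{-j}$. These intervals have disjoint interiors. Integrating over $I_j$ and using \eqref{eq:morrey} gives
\[
 1\leq\frac C\eps|I_j|+C\eps A_j .
\]
Averaging over $j\leq n$ and letting $n\to\infty$ yields $1\leq C\eps A_\infty$. For small $\eps$ this contradicts \eqref{eq:A}. Thus the two curves coincide as functions of $r$, and then also as functions of $s$.

The rays of the family pass through $\ell$-almost every point, so uniqueness holds almost everywhere. Corollary~\ref{cor:flow} then applies to every solution $\mu\ll\ell$. \qed

\appendix
\section{A metric with an open set of nonuniqueness}\label{app}

We prove part (2) of Theorem~\ref{thm:ae}. Let $d\geq3$ and $x=(r,y)\in\R\times\R^{d-1}$. Identify the line $y=y_0+rv$ with $(y_0,v)\in\R^{2d-2}$, and let $Q$ be the open unit ball of this space of lines. Put $r_n=2^{-n}$ and $\delta_n=2\cdot8^{-n}$. Choose open balls $\mathcal A_0^1,\mathcal A_0^2\subset Q$ with disjoint closures.

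For a large constant $R$, we construct by induction open sets $\mathcal A_n^1,\mathcal A_n^2\subset Q$ and functions $\phi_n\in C_c^\infty(\{r_{n+1}<r<r_n,\ |y|<R\})$ with the following properties.
\begin{enumerate}
\item[(a)] $\|\phi_n\|_{C^1}+\|\phi_n\|_{W^{2,d-1}}\leq C2^{-n}$.
\item[(b)] Every point of $Q$ is at distance less than $\delta_n$ from each $\mathcal A_n^i$.
\item[(c)] Let $g_n=\exp(2\sum_{j<n}\phi_j)|dx|^2$. A geodesic of $g_n$ that follows a line of $\mathcal A_n^i$ for $r\leq r_n$ is a graph over $r$ with slope less than $R$, and it follows a line of $\mathcal A_0^i$ for $r\geq1$.
\end{enumerate}
Properties (b) and (c) hold for $n=0$. Suppose that they hold for some $n$.

Choose finitely many lines $L_j\in Q$, with labels $i_j\in\{1,2\}$, so that the lines with each label are $\delta_{n+1}/2$-dense in $Q$. Pick $L'_j\in\mathcal A_n^{i_j}$ with $|L_j-L'_j|<\delta_n$. Fix a smooth function $\chi$ equal to $0$ near $(-\infty,\frac12]$ and to $1$ near $[1,\infty)$, and set
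\[
 y_j(r)=L_j(r)+\chi(r/r_n)\big(L'_j(r)-L_j(r)\big).
\]
On $[r_{n+1},r_n]$ one has $|y_j|+|\dot y_j|\leq C$ and $|\ddot y_j|\leq C2^{-n}$, with an absolute constant. We take $R>C+1$. A smooth curve is negligible in $\R^{d-1}$ because $d\geq3$. Hence, after small translations in $y$ of the pairs $(L_j,L_j')$, the graphs of the $y_j$ over $[r_{n+1},r_n]$ are pairwise disjoint.

Let $k_j(r)$ be the $y$-component of the Euclidean curvature vector of the $j$th graph. It is compactly supported in $(r_{n+1},r_n)$, and $|k_j|\leq C2^{-n}$. For small $\rho>0$ set
\[
 \Psi(y)=\chi\Big(\frac{\log|y|}{2\log\rho}\Big)\,y,\qquad
 \phi_n(r,y)=\sum_jk_j(r)\cdot\Psi(y-y_j(r)).
\]
One has $\Psi(y)=y$ for $|y|\leq\rho^2$ and $\Psi(y)=0$ for $|y|\geq\rho$. Moreover $|\nabla\Psi|\leq C$ and $|\nabla^2\Psi|\leq C/(|y|\,|\log\rho|)$. For small $\rho$ the terms of the sum have disjoint supports, and
\[
 \|\phi_n\|_{C^1}\leq C2^{-n}+C_n\rho,\qquad
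 \|\nabla^2\phi_n\|_{L^{d-1}}^{d-1}\leq C_n\big(\rho^{d-1}+|\log\rho|^{2-d}\big).
\]
Since $d\geq3$, (a) holds if $\rho$ is small enough.

On the $j$th graph, $\nabla\phi_n=(-k_j\cdot\dot y_j,k_j)$. This vector is normal to the graph and has $y$-component $k_j$, so it is the curvature vector. A curve is a geodesic of $e^{2\phi}|dx|^2$, up to parametrization, exactly when its curvature vector is the normal part of $\nabla\phi$. Thus the geodesic of $g_{n+1}$ that follows $L_j$ for $r\leq r_{n+1}$ leaves the slab $\{r_{n+1}<r<r_n\}$ along $L_j'$. The metric $g_{n+1}$ is smooth, so its geodesics depend continuously on their data. Taking for $\mathcal A_{n+1}^i$ a small neighborhood of the lines with label $i$ gives (b) and (c) at rank $n+1$.

By (a), $g_n$ converges in $C^1\cap W^{2,d-1}_{\mathrm{loc}}$ to a metric $g$. Let $L\in Q$ and $i\in\{1,2\}$. By (b) there are lines in $\mathcal A_n^i$ that converge to $L$. By (c), the corresponding geodesics of $g_n$ have bounded length in $\{-1\leq r\leq2\}$. A subsequence converges, together with the velocities, to a geodesic of $g$. This geodesic follows $L$ for $r\leq0$ and a line of $\overline{\mathcal A_0^i}$ for $r\geq1$. The two values of $i$ give distinct geodesics.

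Let $\M$ be a ball that contains all these arcs in its interior. They lift to bicharacteristics, which extend to maximal generalized bicharacteristics by \cite[Theorem 2.10]{BDLR2}. Consider the points of $\Z$ above $\{-1<r<0\}$ whose velocity follows a line of $Q$ in the direction of increasing $r$. They form the required open set. \qed

\end{document}
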